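\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm,hyperref}
\usepackage{cite}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\trans}{^\top}
\newcommand{\orth}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
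\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\title{Liberation patterns and the orthogonality of\\ almost all nowhere zero sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sign pattern allows orthogonality if some real matrix with orthonormal rows has the prescribed signs. Fiedler asked in 1963 which patterns have this property. Brennan et al.\ proved in 2023 that a random pattern with $m$ rows has it with high probability once the number of columns is quadratic in $m$. We show that for uniformly random signs $m$ columns are enough: almost every $n\times n$ matrix with entries $\pm1$ is the sign pattern of an orthogonal matrix. Moreover, almost every such pattern is realized with both determinants.

The proof carries the liberation of direct sums, developed by Lin, Oblak and \v{S}migoc for the inverse eigenvalue problem of a graph, from sets of positions to signs. We find that a generic orthogonal matrix can be bordered by a row and a column of arbitrary signs, subject to one condition on the corner entry.

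We also show that all off-diagonal signs of an orthogonal matrix can be chosen freely, and that linearly many columns suffice for random patterns with zero entries.
\end{abstract}

\noindent{\bf Keywords:} Orthogonal matrix; Sign pattern; Strong inner product property; Matrix Liberation Lemma; Random matrix.

\medskip

\noindent{\bf AMS subject classifications:}
15B10,
15B35,
15B52,
60C05.

\section{Introduction}
\label{sec:intro}

Let $S$ be an $m\times n$ \emph{sign pattern}, that is, a matrix with entries in $\{1,-1,0\}$. A \emph{realization} of $S$ is a real matrix whose entries have the signs recorded in $S$. We say that $S$ \emph{allows orthogonality} if it has a realization $Q$ with $QQ\trans=I$, which requires $m\leq n$. The problem of describing such patterns was raised by Fiedler~\cite{Fiedler}.

Answers are available for small orders and under additional combinatorial restrictions~\cite{Waters,JWP,SSG}. Two further developments concern us here. First, Waters~\cite{Waters} asked whether two orthogonal matrices with the same sign pattern can have opposite determinants, and Shader and Shader~\cite{SS} found such a pair of order $7$. Second, Curtis and Shader~\cite{CS} introduced the strong inner product property, which Brennan et al.~\cite{BCC} then used to begin the study of random patterns. In their model the entries are independent and take each of the values $1$ and $-1$ with a fixed probability $p\in(0,\frac12]$. They proved that the pattern allows orthogonality with probability tending to one if $m\to\infty$ and $n\geq h(m)$, where $h$ has quadratic growth. To our knowledge this is the best bound so far. It leaves open how many columns are really needed, and in particular whether a typical square pattern allows orthogonality.

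We settle this problem for nowhere zero patterns. Theorem~\ref{thm:main} shows that the number of matrices in $\{\pm1\}^{n\times n}$ that allow orthogonality is
\[
\left(1-O\!\left(\frac{\log^2 n}{\sqrt n}\right)\right)2^{n^2}.
\]
The same estimate holds for the number of patterns realized with both determinants, so the behavior that Waters asked about is the typical one.

Our method comes from the inverse eigenvalue problem of a graph. There, the Matrix Liberation Lemma of Barrett et al.~\cite{BBF} perturbs matrices that lack the relevant strong property. Lin, Oblak and \v{S}migoc~\cite{LOS} turned it into a condition on a set of positions, called a liberation set. They applied this to direct sums $A\oplus B$, where the obstructions lie in the off-diagonal blocks and can be controlled when certain subspaces are generic. We follow their plan for orthogonal matrices, with signs in place of positions. The resulting notion of a liberation pattern is defined in Section~\ref{sec:pattern}.

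The new feature appears in Section~\ref{sec:directsum}: the obstructions for $A\oplus(1)$ are exactly the directions in which $A\oplus(-1)$ can be perturbed. Hence, when a row and a column are added to a generic orthogonal matrix of order $N$, only one of the $2N+1$ new signs is constrained. In Section~\ref{sec:greedy} we meet this constraint by choosing a suitable column for each row. This already shows that more than $28\%$ of the nowhere zero patterns of any given order allow orthogonality. The choices run out near the last row, and Section~\ref{sec:random} overcomes this by adding the last rows and columns simultaneously. Patterns with zero entries are treated in Section~\ref{sec:zeros}. Table~\ref{table:results} collects the conditions that we obtain.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Distribution of the independent entries & Condition & Reference\\
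\hline
uniform on $\{\pm1\}$ & $n\geq m$ & Corollary~\ref{cor:wide}\\
\hline
$\pm1$, each with probability at least $\delta$ & $n-m\to\infty$ & Theorem~\ref{thm:greedy}\\
\hline
$\pm1$ with probability $p$ each, otherwise $0$ & $n\geq C(p)\,m$ & Theorem~\ref{thm:zeros}\\
\hline
\end{tabular}
\caption{Conditions under which a random $m\times n$ sign pattern allows orthogonality with probability tending to one as $m\to\infty$. The numbers $\delta,p>0$ are fixed. The first and the third model are those of~\cite{BCC}.}
\label{table:results}
\end{table}

\subsection{Notation and terminology}

All matrices are real, and $\orth(n)$ is the group of $n\times n$ orthogonal matrices. We write $I$ and $O$ for identity and zero matrices, $A\oplus B$ for the direct sum, and $A\circ B$ for the entrywise product. Inequalities between matrices or vectors are entrywise. We put $[n]:=\{1,\ldots,n\}$. The submatrix of $A$ with rows in $\alpha$ and columns in $\beta$ is $A[\alpha,\beta]$, and $\bx[\alpha]$ is the restriction of a vector $\bx$ to $\alpha$. The support of $\bx$ is $\supp(\bx)$.

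The sign pattern of a matrix or vector $A$ is $\sgn(A)$. For a subspace $\cW$ we put $\sgn(\cW):=\{\sgn(\bw)\colon\bw\in\cW\}$. A pattern $S'$ is a \emph{superpattern} of $S$ if it agrees with $S$ wherever $S$ is nonzero. Permuting rows or columns does not affect whether a pattern allows orthogonality.

The sign of a permutation $\pi$ is $\varepsilon(\pi)$. Logarithms are natural, and the constants implied by $O(\cdot)$ are absolute.

\subsection{Preliminaries}
\label{subsec:preliminaries}

A matrix $Q\in\orth(n)$ has the \emph{strong inner product property} (SIPP) if no nonzero symmetric matrix $X$ satisfies $(XQ)\circ Q=O$.

\begin{theorem}[Curtis and Shader \cite{CS}]
\label{thm:sipp}
If $Q\in\orth(n)$ has the SIPP, then every superpattern of $\sgn(Q)$ allows orthogonality.
\end{theorem}

The matrices that we want to perturb are not covered by this theorem.

\begin{example}
\label{ex:sum}
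Let $A\in\orth(N)$ be nowhere zero, $\sigma\in\{\pm1\}$, and $Q=A\oplus(\sigma)$. For a symmetric matrix $X$, partitioned in the same way, we have
\[
X=\begin{pmatrix}X_1&\bx\\ \bx\trans&\xi\end{pmatrix},
\qquad
XQ=\begin{pmatrix}X_1A&\sigma\bx\\ \bx\trans A&\sigma\xi\end{pmatrix}.
\]
So $(XQ)\circ Q=O$ if and only if $X_1=O$ and $\xi=0$. With $\by=A\trans\bx$, the solutions are given by
\begin{equation}
\label{eq:normal}
XQ=\begin{pmatrix}O&\sigma A\by\\ \by\trans&0\end{pmatrix},
\qquad \by\in\R^N.
\end{equation}
In particular, $Q$ does not have the SIPP.
\end{example}

To study the signs of these solutions we need two classical facts. The first is the theorem of the alternative of Gordan and Stiemke; see \cite[Section~7.8]{Schrijver}.

\begin{theorem}
\label{thm:gordan}
Let $\cL$ be a subspace of $\R^r$ and $\bs\in\{\pm1\}^r$. Then $\bs\in\sgn(\cL)$ if and only if there is no nonzero $\bw\in\cL^\perp$ with $\bs\circ\bw\geq\bzero$.
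\end{theorem}

A subspace $\cW\subseteq\R^r$ of dimension $d\geq1$ is \emph{generic} if none of its nonzero vectors has $d$ or more zero entries. Equivalently, restriction to any $d$ coordinates maps $\cW$ bijectively onto $\R^d$. This is the notion used in \cite[Section~3]{LOS}. The second fact is Schl\"afli's count of the regions of a generic central hyperplane arrangement; see \cite{Wendel,Cover}.

\begin{theorem}
\label{thm:schlafli}
If $\cW\subseteq\R^r$ is generic of dimension $d$, then $\sgn(\cW)$ contains exactly $2\sum_{i=0}^{d-1}\binom{r-1}{i}$ nowhere zero vectors.
\end{theorem}

\begin{remark}
\label{rem:strict}
Let $\cW$ be generic of dimension $d$, let $\bs$ be a nowhere zero sign vector, and suppose $\bs\circ\bw\geq\bzero$ for some nonzero $\bw\in\cW$. Then $\bs\in\sgn(\cW)$. Indeed, $\bw$ has fewer than $d$ zero entries, so some $\bw'\in\cW$ agrees with $\bs$ in all these positions, and $\sgn(\bw+t\bw')=\bs$ for small $t>0$.
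\end{remark}

\section{Liberation pattern of an orthogonal matrix}
\label{sec:pattern}

When only one superpattern is wanted, it is enough to exclude those solutions of $(XQ)\circ Q=O$ whose signs conform to it. This gives the following counterparts of the liberation set and of the set version of the Matrix Liberation Lemma in \cite[Section~2]{LOS}. For a related generalization of the SIPP, based on verification matrices, see \cite[Section~6]{CS}.

\begin{definition}
\label{def:liberation}
Let $Q\in\orth(n)$. A nowhere zero superpattern $S$ of $\sgn(Q)$ is a \emph{liberation pattern of $Q$} if no nonzero symmetric matrix $X$ satisfies both $(XQ)\circ Q=O$ and $(XQ)\circ S\geq O$.
\end{definition}

\begin{lemma}[Matrix Liberation Lemma, sign version]
\label{lem:liberation}
If $S$ is a liberation pattern of $Q\in\orth(n)$, then $S$ has a realization $Q'\in\orth(n)$ with $\det Q'=\det Q$.
\end{lemma}

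\begin{example}
\label{ex:trivial}
If $Q$ has the SIPP, then all nowhere zero superpatterns of $\sgn(Q)$ are liberation patterns. If $Q=I$, then $X$ ranges over the symmetric matrices with zero diagonal. So the liberation patterns of $I$ are the nowhere zero patterns with $s_{i,i}=1$ and $s_{i,j}=-s_{j,i}$ for all $i\neq j$.
\end{example}

The lemma follows from an equivalent description of liberation patterns.

\begin{proposition}
\label{prop:equivalent}
Let $Q\in\orth(n)$, let $\beta$ be the set of positions where $Q$ is zero, and let $S$ be a nowhere zero superpattern of $\sgn(Q)$. The following are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:normal} $S$ is a liberation pattern of $Q$.
\item\label{it:tangent} There is a skew-symmetric matrix $K$ such that $\sgn(KQ)$ agrees with $S$ on $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements hold if $\beta$ is empty. Otherwise, let $\cL\subseteq\R^\beta$ consist of the restrictions to $\beta$ of the matrices $KQ$ with $K$ skew-symmetric, and identify $\R^\beta$ with the space of matrices $Z$ such that $Z\circ Q=O$. In the trace inner product, $\langle Z,KQ\rangle=\langle ZQ\trans,K\rangle$. Hence $Z\in\cL^\perp$ if and only if $X=ZQ\trans$ is symmetric. Now apply Theorem~\ref{thm:gordan}.
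\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:liberation}]
Take $K$ as in Proposition~\ref{prop:equivalent}. The matrix $Q'=e^{tK}Q$ is orthogonal and has the determinant of $Q$. Its value at $t=0$ is $Q$ and its derivative there is $KQ$, so $\sgn(Q')=S$ for small $t>0$.
\end{proof}

\section{Direct sum of orthogonal matrices}
\label{sec:directsum}

We now determine the liberation patterns of the matrices in Example~\ref{ex:sum}. For $A\in\orth(N)$ and a subspace $\cH\subseteq\R^N$, let
\[
\cW_A(\cH):=\{(\by,A\by)\colon\by\in\cH\}\subseteq\R^{2N},
\qquad
\cW_A:=\cW_A(\R^N).
\]

\begin{definition}
A matrix $A\in\orth(N)$ is \emph{generic} if all its square submatrices are invertible. For $\ba,\bb\in\{\pm1\}^N$, a \emph{liberating vector} for $(\ba,\bb)$ is a vector $\by\in\R^N$ with $\sgn(\by)=\ba$ and $\sgn(A\by)\in\{\bb,-\bb\}$.
\end{definition}

If $A$ is generic, then so is the subspace $\cW_A$, because the maximal minors of $\left(\begin{smallmatrix}I\\ A\end{smallmatrix}\right)$ are, up to sign, $1$ and the minors of $A$.

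\begin{lemma}
\label{lem:generic}
A nowhere zero square pattern that allows orthogonality has a generic orthogonal realization.
\end{lemma}

\begin{proof}
Each minor is a real analytic function on each of the two components of $\orth(N)$. It is not identically zero there, as it equals $\pm1$ at a suitable signed permutation matrix of either determinant. So the generic matrices are dense in $\orth(N)$. The orthogonal realizations of a nowhere zero pattern form an open subset of $\orth(N)$.
\end{proof}

\begin{theorem}[Corner Lemma]
\label{thm:corner}
Let $A\in\orth(N)$ be generic and $\ba,\bb\in\{\pm1\}^N$. There is exactly one $\sigma\in\{\pm1\}$, denoted by $\varphi_A(\ba,\bb)$, such that
\[
S_\sigma=\begin{pmatrix}\sgn(A)&\bb\\ \ba\trans&\sigma\end{pmatrix}
\]
is a liberation pattern of $A\oplus(\sigma)$. Moreover, liberating vectors for $(\ba,\bb)$ exist, and each of them satisfies
\begin{equation}
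\label{eq:phi}
\sgn(A\by)=-\varphi_A(\ba,\bb)\,\bb.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\sigma$ and let $Q=A\oplus(\sigma)$. By \eqref{eq:normal}, $S_\sigma$ fails to be a liberation pattern of $Q$ exactly when some $\by\neq\bzero$ satisfies $\ba\circ\by\geq\bzero$ and $\sigma\bb\circ A\by\geq\bzero$. By Remark~\ref{rem:strict}, condition~\ref{it:normal} of Proposition~\ref{prop:equivalent} therefore says that
\[
(\ba,\sigma\bb)\notin\sgn(\cW_A).
\]
On the other hand, every skew-symmetric matrix of order $N+1$ can be written as
\[
K=\begin{pmatrix}K_1&-A\by\\ (A\by)\trans&0\end{pmatrix},
\qquad\text{and then}\qquad
KQ=\begin{pmatrix}K_1A&-\sigma A\by\\ \by\trans&0\end{pmatrix}.
\]
So condition~\ref{it:tangent} says that
\[
(\ba,-\sigma\bb)\in\sgn(\cW_A).
\]
Since the two conditions are equivalent, $\sgn(\cW_A)$ contains exactly one of $(\ba,\bb)$ and $(\ba,-\bb)$. All the claims follow.
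\end{proof}

\begin{example}
Let $A=\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$ and $\ba=\bb=(1,1)\trans$. The vector $\by=(2,1)\trans$ is liberating, as $A\by=\frac15(2,11)\trans$. So $\varphi_A(\ba,\bb)=-1$, and
\[
S_\sigma=\begin{pmatrix}1&-1&1\\1&1&1\\1&1&\sigma\end{pmatrix}
\]
allows orthogonality for $\sigma=-1$. For $\sigma=1$ the same vector $\by$ gives an obstruction in \eqref{eq:normal}. In this example $S_1$ has two equal rows, so it has no orthogonal realization at all.
\end{example}

\begin{corollary}
\label{cor:diagonal}
Every nowhere zero $n\times n$ pattern can be made to allow orthogonality by changing the signs of at most $n-1$ diagonal entries. The number $n-1$ cannot be lowered, even if off-diagonal entries may be changed as well.
\end{corollary}

\begin{proof}
The leading $1\times1$ submatrix allows orthogonality. Once the leading $N\times N$ submatrix does, take a generic realization of it and set the next diagonal entry to the sign given by Theorem~\ref{thm:corner}. By Lemma~\ref{lem:liberation}, the leading submatrix of order $N+1$ then allows orthogonality. For the second claim, fewer than $n-1$ changes to the all-ones pattern leave two positive rows.
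\end{proof}

Several rows and columns can be added at once if their liberating vectors are mutually orthogonal. For the rest of the paper, a \emph{border of width $k$} around $A\in\orth(N)$ is a nowhere zero pattern
\begin{equation}
\label{eq:border}
S=\left(\begin{array}{c|c}
\sgn(A)&\bb_1\ \cdots\ \bb_k\\ \hline
\begin{matrix}\ba_1\trans\\ \vdots\\ \ba_k\trans\end{matrix}&T
\end{array}\right),
\qquad T=\begin{pmatrix}t_{i,j}\end{pmatrix}\in\{\pm1\}^{k\times k}.
\end{equation}

\begin{theorem}
\label{thm:border}
Let $A\in\orth(N)$ be generic, let $S$ be as in \eqref{eq:border}, and let $\pi$ be a permutation of $[k]$. Suppose that
\begin{itemize}
\item $t_{i,\pi(i)}=\varphi_A(\ba_i,\bb_{\pi(i)})$ for all $i\in[k]$, and
\item the pairs $(\ba_i,\bb_{\pi(i)})$, $i\in[k]$, have mutually orthogonal liberating vectors $\by_1,\ldots,\by_k$.
\end{itemize}
Then $S$ has an orthogonal realization with determinant
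\[
\det(A)\,\varepsilon(\pi)\prod_{i\in[k]}t_{i,\pi(i)}.
\]
\end{theorem}

\begin{proof}
Scale the vectors $\by_i$ to unit length and let them be the columns of $Y$. Let $B$ be the signed permutation matrix with entries $t_{i,\pi(i)}$ in the positions $(i,\pi(i))$. The matrix
\[
R=\begin{pmatrix}I-(1-\cos\theta)YY\trans&-\sin\theta\,Y\\ \sin\theta\,Y\trans&\cos\theta\,I\end{pmatrix}
\]
rotates $k$ mutually orthogonal planes by the angle $\theta$. Therefore
\[
Q=(A\oplus I)R(I\oplus B)=
\begin{pmatrix}A-(1-\cos\theta)AYY\trans&-\sin\theta\,AYB\\ \sin\theta\,Y\trans&\cos\theta\,B\end{pmatrix}
\]
is orthogonal, and its determinant $\det(A)\det(B)$ is the required one.

Column $\pi(i)$ of $-AYB$ is $-t_{i,\pi(i)}A\by_i$, whose sign vector is $\bb_{\pi(i)}$ by \eqref{eq:phi}. Hence, for small $\theta>0$, the pattern $S$ is a superpattern of $\sgn(Q)$, and all zeros of $Q$ lie in its lower right block.

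Suppose $X$ is symmetric and $(XQ)\circ Q=O$. Then $XQ=O\oplus Z$ for a $k\times k$ matrix $Z$, so
\[
X=(O\oplus Z)Q\trans=\begin{pmatrix}O&O\\ -\sin\theta\,Z(AYB)\trans&\cos\theta\,ZB\trans\end{pmatrix}.
\]
Symmetry gives $Z(AYB)\trans=O$. As $AYB$ has rank $k$, we get $Z=O$ and $X=O$. Thus $S$ is a liberation pattern of $Q$, and Lemma~\ref{lem:liberation} applies.
\end{proof}

\section{Greedy liberation}
\label{sec:greedy}

In Corollary~\ref{cor:diagonal} we changed a corner entry whenever it had the wrong sign. We can instead leave the pattern as it is and try another column.

Fix a generic orthogonal realization for every nowhere zero square pattern that allows orthogonality. Given a nowhere zero pattern $S=\begin{pmatrix}s_{i,j}\end{pmatrix}$, the \emph{greedy procedure} builds sets of columns $\emptyset=J_0\subset J_1\subset\cdots$ such that $|J_i|=i$ and $S[[i],J_i]$ allows orthogonality. At stage $i$, let $A$ be the fixed realization of $S[[i-1],J_{i-1}]$. Call a column $c\notin J_{i-1}$ \emph{admissible} if
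\begin{equation}
\label{eq:admissible}
s_{i,c}=\varphi_A\bigl(S[\{i\},J_{i-1}]\trans,\ S[[i-1],\{c\}]\bigr),
\end{equation}
where the right-hand side is read as $1$ when $i=1$. The procedure adds the first admissible column to $J_{i-1}$, and stops if there is none. By Theorem~\ref{thm:corner} and Lemma~\ref{lem:liberation}, the new set $J_i$ has the required property.

\begin{remark}
\label{rem:fresh}
The set $J_{i-1}$ and the matrix $A$ depend only on the first $i-1$ rows of $S$. These rows and the entries $S[\{i\},J_{i-1}]$ determine the right-hand side of \eqref{eq:admissible} for every $c$. If the entries of $S$ are independent, then conditioning on all of these data does not affect the joint distribution of the entries $s_{i,c}$ with $c\notin J_{i-1}$.
\end{remark}

\begin{lemma}
\label{lem:columns}
If an $m\times m$ submatrix of a nowhere zero $m\times n$ pattern $S$ allows orthogonality, then so does $S$.
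\end{lemma}

\begin{proof}
This is known~\cite{CS}, and the argument is short. Permute the columns so that $S=\begin{pmatrix}\sgn(Q)&T\end{pmatrix}$ with $Q\in\orth(m)$. The matrix $(I+t^2TT\trans)^{-1/2}\begin{pmatrix}Q&tT\end{pmatrix}$ has orthonormal rows, and it realizes $S$ for small $t>0$.
\end{proof}

\begin{theorem}
\label{thm:greedy}
Let $m\leq n$, and let $S$ be an $m\times n$ pattern with independent entries in $\{\pm1\}$, each of which takes both values with probability at least $\delta>0$. Then $S$ allows orthogonality with probability at least
\[
\prod_{j=n-m+1}^{n}\bigl(1-(1-\delta)^j\bigr)\ \geq\ 1-\frac{(1-\delta)^{n-m+1}}{\delta}.
\]
\end{theorem}

\begin{proof}
There are $n-i+1$ columns to choose from at stage $i$. By Remark~\ref{rem:fresh}, given that this stage is reached, the probability that none is admissible is at most $(1-\delta)^{n-i+1}$. If all $m$ stages are completed, Lemma~\ref{lem:columns} applies.
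\end{proof}

\begin{example}
For $m=n$ and $\delta=\frac12$ the product exceeds $\prod_{j\geq1}(1-2^{-j})=0.2887\ldots$. So, for every $n$, more than $28\%$ of the matrices in $\{\pm1\}^{n\times n}$ allow orthogonality.
\end{example}

For uniform signs, the procedure selects the columns according to the infinite Mallows permutation with parameter $\frac12$~\cite{GO}, which is known to map $[i]$ onto itself frequently~\cite{BB}. We prove the estimate that we need directly.

\begin{lemma}
\label{lem:window}
Let $S$ be uniformly distributed on $\{\pm1\}^{n\times n}$, and let $t,\ell$ be positive integers with $t+\ell\leq n$. With probability at least $1-4(14/15)^\ell$, there is an $N$ with $t\leq N\leq t+\ell$ such that $S[[N],[N]]$ allows orthogonality.
\end{lemma}

\begin{proof}
Append infinitely many columns of independent uniform signs to $S$ and run the greedy procedure. Almost surely it completes all $n$ stages. Suppose that stage $i$ selects the $g_i$-th smallest column outside $J_{i-1}$. By Remark~\ref{rem:fresh}, the variables $g_i$ are independent, with $\PP(g_i=g)=2^{-g}$ for $g\geq1$.

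Let $d_0=0$ and $d_i=\max J_i-i$. This is the number of unused columns before $\max J_i$. If $g_i\leq d_{i-1}$, then stage $i$ selects one of these earlier columns, and otherwise it selects column $i-1+g_i$. Hence
\[
d_i=\max\{d_{i-1},g_i\}-1.
\]
If $d_N=0$, then $J_N=[N]$, so $S[[N],[N]]$ allows orthogonality. It remains to bound the probability that $d_t,\ldots,d_{t+\ell}$ are all positive.

Put $f(0)=0$ and $f(d)=(5/4)^d$ for $d\geq1$. For $d\geq1$ we have
\[
\sum_{g>d}2^{-g}(5/4)^{g-1}=\tfrac43\,2^{-d}f(d).
\]
It follows that $\EE(f(d_i)\mid d_{i-1}=1)=\frac23f(1)$, while for $d\geq2$,
\[
\EE(f(d_i)\mid d_{i-1}=d)=\Bigl(\tfrac45(1-2^{-d})+\tfrac43\,2^{-d}\Bigr)f(d)\leq\tfrac{14}{15}f(d).
\]
By iteration, the expectation of $f(d_{t+\ell})$ times the indicator of our event is at most $(14/15)^\ell\,\EE f(d_t)$. Since $f(d)\geq1$ for $d\geq1$, this also bounds the probability of the event.

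Finally, $d_t=\max_{j\in[t]}(g_{t+1-j}-j)$, so $\PP(d_t\geq d)\leq\sum_{j\geq1}2^{1-d-j}=2^{1-d}$. Thus $\EE f(d_t)\leq2\sum_{d\geq1}(5/8)^d<4$.
\end{proof}

\section{Random square patterns}
\label{sec:random}

We state the main result and outline its proof before giving the details.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, and let $S$ be uniformly distributed on $\{\pm1\}^{n\times n}$. With probability $1-O(n^{-1/2}\log^2n)$, there are $Q_+,Q_-\in\orth(n)$ such that
\[
\sgn(Q_+)=\sgn(Q_-)=S,\qquad\det Q_+=1,\qquad\det Q_-=-1.
\]
\end{theorem}

Together with Lemma~\ref{lem:columns}, this gives the best possible condition on the number of columns.

\begin{corollary}
\label{cor:wide}
For all $n\geq m\geq2$, a uniformly random matrix in $\{\pm1\}^{m\times n}$ allows orthogonality with probability $1-O(m^{-1/2}\log^2m)$.
\end{corollary}

\begin{remark}
Lemma~\ref{lem:window} lets us regard $S$ as a random border of width $k=O(\log n)$ around a generic orthogonal matrix. We then check the two assumptions of Theorem~\ref{thm:border}. The first asks for a perfect matching in a random bipartite graph. The second places each liberating vector in a subspace of codimension less than $k$. By Theorem~\ref{thm:schlafli}, such a restriction excludes only a fraction $O(k/\sqrt n)$ of the pairs $(\ba,\bb)$.
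\end{remark}

Let $A\in\orth(N)$ be generic. We call a nonzero subspace $\cH\subseteq\R^N$ \emph{$A$-generic} if $\cW_A(\cH)$ is generic. In particular, $\R^N$ is $A$-generic.

\begin{lemma}
\label{lem:subspace}
Let $A\in\orth(N)$ be generic, and let $\cH$ be $A$-generic of dimension $d=N-j$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:count} If $\ba$ and $\bb$ are independent and uniform on $\{\pm1\}^N$, then $\cH$ contains a liberating vector for $(\ba,\bb)$ with probability at least $1-2j/\sqrt N$.
\item\label{it:cut} If $d\geq2$, then the vectors $\by\in\cH$ for which $\cH\cap\by^\perp$ is $A$-generic of dimension $d-1$ are dense in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
The event in \ref{it:count} occurs if and only if $(\ba,\bb)$ or $(\ba,-\bb)$ belongs to $\sgn(\cW_A(\cH))$. These two possibilities exclude each other by Theorem~\ref{thm:corner}. By Theorem~\ref{thm:schlafli}, each has probability
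\[
2^{1-2N}\sum_{i=0}^{N-j-1}\binom{2N-1}{i}
\ \geq\ \frac12-j\,2^{1-2N}\binom{2N-1}{N-1}
\ =\ \frac12-j\,4^{-N}\binom{2N}{N}.
\]
The bound $4^{-N}\binom{2N}{N}\leq1/\sqrt N$ gives \ref{it:count}.

For each set $\alpha$ of $d-1$ coordinates of $\R^{2N}$, the vectors of $\cW_A(\cH)$ that vanish on $\alpha$ form a line. Let it be spanned by $(\bz_\alpha,A\bz_\alpha)$, where $\bzero\neq\bz_\alpha\in\cH$. If $\by\trans\bz_\alpha\neq0$ for all $\alpha$, then $\cH\cap\by^\perp$ is $A$-generic of dimension $d-1$. This condition on $\by$ excludes only finitely many hyperplanes of $\cH$, which proves \ref{it:cut}.
\end{proof}

A permutation $\pi$ of $[k]$ \emph{lies in} a set $\Gamma\subseteq[k]\times[k]$ if $(i,\pi(i))\in\Gamma$ for all $i$. We call $\Gamma$ \emph{flexible} if six distinct permutations that agree outside a set of three indices lie in it. The next lemma is a routine variant of the theorem of Erd\H{o}s and R\'enyi~\cite{ER} on perfect matchings in random bipartite graphs.

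\begin{lemma}
\label{lem:flexible}
A uniformly random subset $\Gamma$ of $[k]\times[k]$ is flexible with probability $1-O(k^42^{-k/2})$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Fix $\lfloor k/3\rfloor^2$ disjoint blocks $\alpha\times\beta$ with $|\alpha|=|\beta|=3$. The probability that $\Gamma$ contains none of them is
\[
(1-2^{-9})^{\lfloor k/3\rfloor^2}=O(2^{-k/2}).
\]
Consider one block and put $r=k-3$. Suppose $\Gamma$ contains no perfect matching between $[k]\setminus\alpha$ and $[k]\setminus\beta$. By Hall's theorem, these sets have nonempty subsets of sizes $u$ and $v$, with $u+v=r+1$, whose product is disjoint from $\Gamma$. If $u\leq v$, there are $\binom ru\binom r{u-1}\leq r^{2u}$ choices for the subsets, and $uv\geq ur/2$. By symmetry, the matching is missing with probability at most
\[
2\sum_{u\geq1}\bigl(r^22^{-r/2}\bigr)^u=O(k^22^{-k/2}).
\]
Take a union bound over the blocks. With the stated probability, $\Gamma$ contains some block $\alpha\times\beta$ together with such a matching. The six bijections from $\alpha$ to $\beta$ extend this matching to the required permutations.
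\end{proof}

\begin{proposition}
\label{prop:randomborder}
Let $A\in\orth(N)$ be generic and $3\leq k<N$. A uniformly random border $S$ of width $k$ around $A$ has orthogonal realizations of both determinants with probability at least
\[
1-\frac{6k^2}{\sqrt N}-O(k^42^{-k/2}).
\]
\end{proposition}

\begin{proof}
In the notation of \eqref{eq:border}, let
\[
\Gamma=\{(i,j)\in[k]\times[k]\colon t_{i,j}=\varphi_A(\ba_i,\bb_j)\}.
\]
For any values of the vectors $\ba_i$ and $\bb_j$, the matrix $T$ is uniform, and so is the set $\Gamma$. Therefore $\Gamma$ is uniform and \emph{independent} of these vectors. In view of Lemma~\ref{lem:flexible}, we condition on a flexible value of $\Gamma$ and fix six permutations that witness this. The vectors $\ba_i$ and $\bb_j$ are still independent and uniform.

Let $\pi$ be one of the six permutations. It satisfies the first assumption of Theorem~\ref{thm:border}. To check the second, put $\cH_0=\R^N$ and reveal the pairs $(\ba_i,\bb_{\pi(i)})$ one at a time. Suppose that the first $i-1$ pairs have determined mutually orthogonal liberating vectors $\by_1,\ldots,\by_{i-1}$ whose orthogonal complement $\cH_{i-1}$ is $A$-generic. The $i$-th pair is independent of the earlier ones. By Lemma~\ref{lem:subspace}\ref{it:count}, it has a liberating vector in $\cH_{i-1}$ with probability at least $1-2(i-1)/\sqrt N$. Such vectors form an open subset of $\cH_{i-1}$. When there are any, Lemma~\ref{lem:subspace}\ref{it:cut} lets us choose one, $\by_i$, for which $\cH_i=\cH_{i-1}\cap\by_i^\perp$ is $A$-generic. The probability that one of the $k$ steps fails is at most
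\[
\sum_{i=1}^k\frac{2(i-1)}{\sqrt N}\leq\frac{k^2}{\sqrt N}.
\]

Thus, with probability at least $1-6k^2/\sqrt N$, Theorem~\ref{thm:border} applies to all six permutations. Up to a common sign, the determinants of the resulting realizations are the six terms in the determinant of a $3\times3$ submatrix of $T$. These terms cannot all be equal, as observed by P\'olya~\cite{Polya}: each entry occurs in two terms and three of the permutations are odd, so their product is $-1$. Hence both determinants occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Put $\ell=\lceil8\log n\rceil$, so that $(14/15)^\ell\leq n^{-1/2}$ and $2^{-\ell/2}\leq n^{-2}$. For $n-2\ell\leq N\leq n-\ell$, let $E_N$ be the event that $N$ is the least integer in this range for which $S[[N],[N]]$ allows orthogonality. These events are disjoint. By Lemma~\ref{lem:window}, one of them occurs with probability at least $1-4n^{-1/2}$.

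The event $E_N$ depends only on $S[[N],[N]]$. Condition on a value of this submatrix for which $E_N$ holds, and let $A$ be a generic orthogonal realization of it. Then $S$ is a uniformly random border around $A$ of width $k=n-N$, where $\ell\leq k\leq2\ell$. By Proposition~\ref{prop:randomborder}, the conditional probability that $S$ lacks an orthogonal realization of one of the two determinants is at most
\[
\frac{24\ell^2}{\sqrt{n-2\ell}}+O(\ell^4n^{-2})=O(n^{-1/2}\log^2n).
\]
This bound does not depend on $N$ or on the submatrix, and the theorem follows.
\end{proof}

\section{Random patterns with zero entries}
\label{sec:zeros}

Prescribed zeros impose equations on a liberating vector, so the Corner Lemma does not apply to them. However, Theorem~\ref{thm:gordan} and a generic choice of each new row still reduce the quadratic bound of~\cite{BCC} to a linear one. This is the correct order, since $n\geq m$ is necessary.

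\begin{theorem}
\label{thm:zeros}
Let $0<p\leq\frac12$, and choose $C\geq2/p$ with $(1+\log C)/C\leq p^2/4$. Let $S$ be an $m\times n$ pattern whose entries are independent and equal to $1$, $-1$ and $0$ with probabilities $p$, $p$ and $1-2p$. If $n\geq Cm$, then $S$ allows orthogonality with probability at least $1-3m\,e^{-p^2n/4}$.
\end{theorem}

\begin{proof}
We reveal the rows in order and realize them by mutually orthogonal nonzero vectors, which can be normalized at the end. We maintain the following property of the span $\cW$ of the vectors chosen so far:
\begin{equation}
\label{eq:support}
|\supp(\bw)|>pn-m\quad\text{for all nonzero }\bw\in\cW.
\end{equation}
Suppose that $j<m$ rows have been realized, and let $\bs$ be the next row. We call $\bs$ \emph{good} if $|\supp(\bs)|\geq pn$ and no nonzero $\bw\in\cW$ satisfies $\bs\circ\bw\geq\bzero$.

We first show that $\bs$ is good with probability at least $1-3e^{-p^2n/4}$. By Chernoff's bound, the first requirement fails with probability at most $e^{-pn/4}$. If the second fails, then $j\geq1$, and we take a nonzero $\bw\in\cW$ with $\bs\circ\bw\geq\bzero$ whose support is as small as possible. This support is inclusion-minimal among all nonzero vectors of $\cW$. Indeed, suppose that a nonzero $\bw'\in\cW$ has $\supp(\bw')\subsetneq\supp(\bw)$, and take $t$ of least absolute value such that $\bw-t\bw'$ has a new zero entry. Then $\bw-t\bw'$ contradicts the choice of $\bw$.

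A vector of minimal support spans the subspace of $\cW$ on which some $j-1$ coordinates vanish. Up to positive multiples, the number of such vectors is therefore at most
\[
2\binom n{j-1}\leq2(en/m)^m\leq2(eC)^{n/C}\leq2e^{p^2n/4}.
\]
By \eqref{eq:support} and $m\leq pn/2$, each of them satisfies $\bs\circ\bw\geq\bzero$ with probability at most $(1-p)^{pn/2}\leq e^{-p^2n/2}$. A union bound gives the claimed estimate.

Now let $\bs$ be good, and put
\[
\cL=\{\by\in\cW^\perp\colon\supp(\by)\subseteq\supp(\bs)\}.
\]
Apply Theorem~\ref{thm:gordan} on the coordinates in $\supp(\bs)$, where the orthogonal complement of $\cL$ is the restriction of $\cW$. It shows that the vectors with sign vector $\bs$ form a nonempty open subset of $\cL$.

We choose one of them so as to preserve \eqref{eq:support}. Let $\alpha\subseteq[n]$ omit at most $pn-m$ indices. Then $|\alpha\cap\supp(\bs)|\geq m>j$, so $\cL$ contains a nonzero vector $\bz$ supported in $\alpha$. The vector $\bz[\alpha]$ is orthogonal to $\cW[\alpha]:=\{\bw[\alpha]\colon\bw\in\cW\}$, and hence does not belong to it. So the vectors $\by\in\cL$ with $\by[\alpha]\in\cW[\alpha]$ form a proper subspace of $\cL$. Choose $\by\in\cL$ with $\sgn(\by)=\bs$ outside these finitely many subspaces. If $c\by+\bw$, with $c\in\R$ and $\bw\in\cW$, vanishes on such a set $\alpha$, then $c=0$, and $\bw=\bzero$ by \eqref{eq:support}. Thus $\cW+\R\by$ satisfies \eqref{eq:support}. A union bound over the $m$ rows completes the proof.
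\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A direct sum of orthogonal matrices does not have the SIPP, but in the generic case of $A\oplus(\pm1)$ this costs only one sign. It follows that almost all nowhere zero square patterns allow orthogonality, so Fiedler's problem for these patterns is the problem of describing a set of density tending to zero. We do not describe that set, and we do not expect our bound on its density to be sharp. The density is at least $2^{1-n}$, since no two rows can be equal or opposite. It would be interesting to know whether most exceptional patterns contain two equal or opposite rows or columns. Two other questions remain: whether almost all square patterns with biased signs allow orthogonality, and what the least constant $C$ is for random patterns with zero entries.

\begin{thebibliography}{99}

\bibitem{BBF}
W.~Barrett, S.~Butler, S.~M. Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, B.~L. Shader, and M.~Young.
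The inverse eigenvalue problem of a graph: Multiplicities and minors.
\emph{J. Combin. Theory Ser. B}, 142:276--306, 2020.

\bibitem{BB}
R.~Basu and N.~Bhatnagar.
Limit theorems for longest monotone subsequences in random Mallows permutations.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:1934--1951, 2017.

\bibitem{BCC}
Z.~Brennan, C.~Cox, B.~A. Curtis, E.~Gomez-Leos, K.~P. Hadaway, L.~Hogben, and C.~Thompson.
Orthogonal realizations of random sign patterns and other applications of the SIPP.
\emph{Electron. J. Linear Algebra}, 39, 2023. arXiv:2212.05207.

\bibitem{Cover}
T.~M. Cover.
Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition.
\emph{IEEE Trans. Electron. Comput.}, EC-14:326--334, 1965.

\bibitem{CS}
B.~A. Curtis and B.~L. Shader.
Sign patterns of orthogonal matrices and the strong inner product property.
\emph{Linear Algebra Appl.}, 592:228--259, 2020.

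\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
On random matrices.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:455--461, 1964.

\bibitem{Fiedler}
M.~Fiedler.
Problem 12.
In \emph{Theory of Graphs and Its Applications}, page 160. Publishing House of the Czechoslovak Academy of Sciences, Prague, 1964.

\bibitem{GO}
A.~Gnedin and G.~Olshanski.
$q$-exchangeability via quasi-invariance.
\emph{Ann. Probab.}, 38:2103--2135, 2010.

\bibitem{JWP}
C.~R. Johnson, C.~Waters, and S.~Pierce.
Sign patterns occurring in orthogonal matrices.
\emph{Linear Multilinear Algebra}, 44:287--299, 1998.

\bibitem{LOS}
J.~C.-H. Lin, P.~Oblak, and H.~\v{S}migoc.
The liberation set in the inverse eigenvalue problem of a graph.
\emph{Linear Algebra Appl.}, 675:1--28, 2023.

\bibitem{Polya}
G.~P\'olya.
Aufgabe 424.
\emph{Arch. Math. Phys. (3)}, 20:271, 1913.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
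Wiley, Chichester, 1986.

\bibitem{SS}
B.~L. Shader and C.~L. Shader.
A sign pattern that allows oppositely signed orthogonal matrices.
arXiv:1212.6062, 2012.

\bibitem{SSG}
Y.~Shao, L.~Sun, and Y.~Gao.
$\pm$ sign pattern matrices that allow orthogonality.
\emph{Czechoslovak Math. J.}, 56:969--979, 2006.

\bibitem{Waters}
C.~Waters.
Sign pattern matrices that allow orthogonality.
\emph{Linear Algebra Appl.}, 235:1--13, 1996.

\bibitem{Wendel}
J.~G. Wendel.
A problem in geometric probability.
\emph{Math. Scand.}, 11:109--111, 1962.

\end{thebibliography}

\end{document}
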